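# Coarsening at the scaling rate: a short proof of Eichenberg's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichenberg proved that a nearest-neighbour mass transfer model on $\mathbb Z$ has solutions that coarsen at the rate predicted by scaling. We give a short elementary proof that treats all exponents at once and has explicit constants. A rounding rule and two barriers for finite systems of ODEs replace the Nash–Aronson estimates, the Harnack inequalities and the existence theory for singular data.

## 1. Statement and background

Fix $\beta\in(-\infty,0)\cup(0,1]$ and let $G(r)=\operatorname{sgn}(\beta)\,r^\beta$ for $r>0$. Thus $G=-F_\beta$ in the notation of [E]. For $x\in\ell^\infty_+(\mathbb Z)$, call a site $k$ *living* if $x_k>0$. Let $\sigma_-(k)$ and $\sigma_+(k)$ be the nearest living sites to the left and right of $k$. The coarsening equation is

$$
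\dot x_k=\begin{cases}2G(x_k)-G(x_{\sigma_-(k)})-G(x_{\sigma_+(k)}),&x_k>0,\\ 0,&x_k=0.\end{cases}\tag{1}
$$

As in [E], a *solution* is a map $x:[0,\infty)\to\ell^\infty_+(\mathbb Z)$ such that each $x_k$ is continuous, each $G(x_k)\mathbf 1_{\{x_k>0\}}$ is locally integrable, and (1) holds in time-integrated form.

Average $x$ over the first $N$ living sites on each side of $0$, together with $0$ if it is living. The lower and upper limits of this average as $N\to\infty$ are denoted by $\langle x\rangle_\sigma^-$ and $\langle x\rangle_\sigma^+$.

Throughout, fix $0<\varepsilon\le 1/3$ and put

$$
\theta=\frac32,\qquad \kappa=\min_{(0,2]}G'=|\beta|2^{\beta-1},\qquad T=\frac{9\log 3}{\kappa\varepsilon^2},
$$

$$
R(t)=\begin{cases}\bigl(1+(\theta^{1-\beta}-1)\,t/T\bigr)^{1/(1-\beta)},&\beta<1,\\ \theta^{t/T},&\beta=1.\end{cases}
$$

**Theorem.** *There is a solution of (1) such that $\|x(0)-1\|_\infty\le\varepsilon$ and, for all $t\ge0$,*

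$$
\tfrac23R(t)\le\langle x(t)\rangle_\sigma^-=\langle x(t)\rangle_\sigma^+\le\|x(t)\|_\infty\le 2R(t).
$$

Taking $\varepsilon=1/3$ gives the main theorem of [E] (Theorem 2.2 there):

- For $\beta<1$, $R(t)$ is comparable to $(1+t)^{1/(1-\beta)}$, with constants depending only on $\beta$. The upper bound in [E] is written with $t$ in place of $1+t$. It is meant away from $t=0$, since the initial data there are also of order one.
- For $\beta=1$, $R(t)=e^{\lambda t}$ with $\lambda=\log(3/2)/(81\log3)\in(0,2]$.

The rescaling $x\mapsto c\,x(c^{\beta-1}t)$, with $\varepsilon$ small, also gives the instability of every constant state $c>0$ [E, Corollary 2.4].

### Previous work

Helmers, Niethammer and Velázquez [HNV] introduced this setting and proved existence and a weak upper coarsening bound for $\beta<0$. Eichenberg [E] constructed solutions with the scaling rate. His is the only proof I know of, although I could not search the later literature.

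His strategy, which I keep, is to reverse time. Equation (1) then becomes a diffusion in which particles of mass zero may be inserted freely. One alternates insertion and diffusion, and then passes to a limit.

The difficulty is to start the diffusion from data containing zeros, and to show that it flattens them in a uniform time. For flattening, [E] uses the discrete Nash–Aronson estimates of [GOS] and an approximation of the fundamental solution by step functions. For existence and positivity, it uses separate arguments for $\beta<0$, $0<\beta<1$ and $\beta=1$. The first of these relies on a regularity lemma from [HNV].

### What is new

1. **Insertion.** Zeros are inserted by rounding cumulative masses. The mass of every interval then differs from its length by at most $2$, and no two zeros are adjacent.
2. **Flattening.** The first property lets us prove flattening with one explicit barrier for interval masses.
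3. **Positivity.** The second property lets us build a subsolution from the two-periodic solution. This gives positivity and integrability of the flux for every $\beta$.
4. **One limit.** We solve only smooth finite-dimensional ODEs, and pass to a limit only once.

The devices themselves are classical. Rounding partial sums is familiar from Beatty sequences. The barrier argument is a lattice version of Kruzhkov's doubling of the space variable [K] (see also [AC]), with an exponential barrier in the style of Hopf. The comparison principle is proved by Kato's inequality.

No result from the references is used below. Beyond calculus, we need only the Picard–Lindelöf, Arzelà–Ascoli and dominated convergence theorems.

## 2. Inserting zeros

For a sequence $a$ and a finite interval $I\subset\mathbb Z$, put

$$S_I(a)=\sum_{k\in I}(a_k-1),\qquad S_\emptyset(a)=0.$$

For a strictly increasing map $p:\mathbb Z\to\mathbb Z$, let $p_*v$ be the sequence equal to $v_k$ at $p(k)$ and to $0$ outside $p(\mathbb Z)$. Call $p$ a *spreading* if $p(0)=0$ and $p(k+1)-p(k)\in\{1,2\}$ for all $k$.

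**Lemma 1.** *Let $v$ be periodic with mean $1$, and suppose $\|v-1\|_\infty\le1/3$. There is a spreading $p$ such that $a=\theta\,p_*v$ has the following properties:*

- **(A)** *$a$ is periodic with mean $1$;*
- **(B)** *$a$ takes values in $\{0\}\cup[1,2]$, and no two zeros are adjacent;*
- **(C)** *$|S_I(a)|\le2$ for every finite interval $I$.*

*Proof.* Define

$$M_0=0,\qquad M_{k+1}-M_k=\theta v_k,\qquad p(k)=\lfloor M_k\rfloor\qquad(k\in\mathbb Z).$$

Since $\theta v_k\in[1,2]$, the map $p$ is a spreading and (B) holds. If $v$ has period $N$, then $M_{k+2N}=M_k+3N$, so $p(k+2N)=p(k)+3N$. Hence $a$ has period $3N$ and mass $3N$ per period, which is (A).

Define $W_0=0$ and $W_{l+1}-W_l=a_l-1$. Then $W_{p(k)}=M_k-p(k)\in[0,1)$. If $l\notin p(\mathbb Z)$, then $l+1\in p(\mathbb Z)$, so $W_l=W_{l+1}+1\in[1,2)$. Each $S_I(a)$ is a difference of two values of $W$, which gives (C). ∎

## 3. The reversed flow

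Write $\Delta h_k=h_{k-1}-2h_k+h_{k+1}$. When all sites are living, the time reversal of (1) is

$$\dot u=\Delta G(u).\tag{2}$$

We denote its time variable by $s$.

**Comparison principle.** *Let $f,g$ have a common spatial period, be continuous on $[0,\tau)$, and be positive and $C^1$ on $(0,\tau)$. If $\dot f\le\Delta G(f)$, $\dot g\ge\Delta G(g)$ and $f(0)\le g(0)$, then $f\le g$.*

Indeed, $h=G(f)-G(g)$ has the sign of $f-g$, and its positive part satisfies $\mathbf 1_{\{h_k>0\}}\Delta h_k\le\Delta(h^+)_k$. Summing over a period gives, for almost every $s$,

$$\frac{d}{ds}\sum_k(f_k-g_k)^+\le\sum_k\Delta(h^+)_k=0.$$

The sum on the left is locally Lipschitz on $(0,\tau)$ and tends to $0$ as $s\to0$, so it vanishes identically.

**The two-periodic solution.** Let $z:[0,\infty)\to[0,\frac12)$ be the inverse of

$$y\mapsto\int_0^y\frac{dr}{2\,(G(1-r)-G(r))}.$$

This is well defined because the integrand is positive and continuous on $(0,\frac12)$, bounded near $0$, and not integrable at $\frac12$. The function $z$ is continuous, $z(0)=0$, and for $s>0$,

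$$z>0,\qquad \dot z=2\,(G(1-z)-G(z))>0.$$

Since $G(1-z)$ is bounded and $\int_0^T\dot z\,ds<\frac12$, we have

$$G(z)=G(1-z)-\tfrac12\dot z\in L^1(0,T).\tag{3}$$

**Lemma 2.** *Let $a$ satisfy (A)–(C), and let $0<\delta\le 1$. Then (2) has a positive solution on $[0,T]$ with $u(0)=\delta+(1-\delta)a$ that is periodic with mean $1$. For all $s\in[0,T]$, all $k$ and all finite intervals $I$,*

$$
z(s)\le u_k(s)\le2,\qquad |S_I(u(s))|\le3,\qquad |u_k(T)-1|\le\varepsilon.\tag{4}
$$

*Proof.* On positive sequences with the period of $a$, equation (2) is a smooth finite-dimensional ODE that conserves the mean. Comparison with constants gives $\delta\le u\le2$, so the solution exists for all $s\ge0$.

*First barrier: positivity.* Put $f_k=z$ where $a_k=0$, and $f_k=1-z$ elsewhere. By (B), $f(0)\le u(0)$.

If $a_k=0$, both neighbours of $k$ carry the value $1-z$, so $\Delta G(f)_k=\dot z=\dot f_k$. If $a_k\ne0$, both neighbours carry at least $z$, so

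$$\Delta G(f)_k\ge2\,(G(z)-G(1-z))=-\dot z=\dot f_k.$$

By comparison, $u\ge f\ge z$.

*Second barrier: flattening.* Put $\alpha=\varepsilon/3$ and

$$E(s,m)=e^{\kappa\alpha^2s-\alpha m},$$

so that $E(T,0)=3$. Write $S_I(s)=S_I(u(s))$. We claim that

$$|S_I(s)|<3-E(s,|I|)\qquad\text{for all }I\ne\emptyset\text{ and }0\le s\le T.\tag{5}$$

The claim gives the second bound in (4). With $I=\{k\}$ and $s=T$ it also gives the third, because $3-3e^{-\alpha}\le3\alpha=\varepsilon$.

At $s=0$, (5) follows from (C), since $S_I(0)=(1-\delta)S_I(a)$. Removing a full period from $I$ leaves $S_I$ unchanged and lowers the right side of (5). By periodicity, (5) therefore reduces to finitely many intervals.

So if (5) fails, it does so at a first time $s\in(0,T]$. At that time there are an interval $I=\{i,\dots,j\}$ of length $m\ge1$ and a sign $\eta=\pm1$ such that

$$\eta S_I=3-E,\qquad \eta\dot S_I\ge-\partial_sE=-\kappa\alpha^2E,\tag{6}$$

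where $E=E(s,m)$. Moreover, $|S_J|\le3-E(s,|J|)$ at that time for every interval $J$. This includes $J=\emptyset$, because $E(s,0)\le3$.

Lengthening and shortening $I$ at its right end gives

$$
\eta(u_{j+1}-u_j)=\eta\bigl(S_{I\cup\{j+1\}}+S_{I\setminus\{j\}}-2S_I\bigr)\le-(e^{-\alpha}+e^{\alpha}-2)E\le-\alpha^2E.
$$

The same argument at the left end gives $\eta(u_{i-1}-u_i)\le-\alpha^2E$. Now sum (2) over $I$ and apply the mean value theorem, using $G'\ge\kappa$ on $(0,2]$:

$$
\eta\dot S_I=\eta\bigl(G(u_{j+1})-G(u_j)\bigr)+\eta\bigl(G(u_{i-1})-G(u_i)\bigr)\le-2\kappa\alpha^2E.
$$

This contradicts (6), so (5) holds. ∎

## 4. Proof of the theorem

**Step 1: iteration.** Since $\varepsilon\le1/3$, the final state $u(T)$ in Lemma 2 satisfies the hypotheses of Lemma 1. We can therefore apply the two lemmas alternately.

For each $n\ge1$, do this $n$ times, starting from $v\equiv1$ and always taking $\delta=1/n$. Number the resulting spreadings $p_{j,n}$ and solutions $u^{j,n}$ in reverse order, $j=n-1,\dots,0$. Each $u^{j,n}$ satisfies (2) and (4), and

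$$
u^{j,n}(0)=\tfrac1n+\bigl(1-\tfrac1n\bigr)\,\theta\,(p_{j,n})_*u^{j+1,n}(T)\qquad(0\le j\le n-2).\tag{7}
$$

**Step 2: the limit.** By (3), (4) and the monotonicity of $G$,

$$|G(u^{j,n}_k(s))|\le b(s):=|G(z(s))|+|G(2)|,\qquad b\in L^1(0,T).\tag{8}$$

Hence $|\dot u^{j,n}_k|\le4b$, so the uniformly bounded functions $u^{j,n}_k$ are equicontinuous on $[0,T]$. Also $|k|\le|p_{j,n}(k)|\le2|k|$.

By Arzelà–Ascoli and a diagonal argument, there is a subsequence of $n$ along which, for every $j\ge0$ and $k\in\mathbb Z$:

- $u^{j,n}_k$ converges uniformly on $[0,T]$ to a continuous function $u^j_k$;
- $p_{j,n}(k)$ is eventually equal to a constant $p_j(k)$.

Each $p_j$ is a spreading, and each $u^j$ satisfies (4) and (8). In particular, $u^j_k(s)\ge z(s)>0$ for $s>0$. By dominated convergence, $u^j$ solves (2) in integrated form on $[0,T]$.

For a spreading $p$, the $l$-th entry of $p_*v$ depends only on the values $p(k)$ and $v_k$ with $|k|\le|l|$. So (7) passes to the limit and gives

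$$u^j(0)=\theta\,(p_j)_*u^{j+1}(T)\qquad(j\ge0).\tag{9}$$

**Step 3: reversing time.** Define

$$P_0=\mathrm{id},\quad P_{j+1}=P_j\circ p_j,\qquad t_0=0,\quad t_{j+1}=t_j+T\theta^{j(1-\beta)}.$$

Then $t_j\to\infty$, and summing the increments gives $R(t_j)=\theta^j$. For $t\in[t_j,t_{j+1}]$, set

$$x(t)=\theta^j\,(P_j)_*u^j(s),\qquad s=\theta^{-j(1-\beta)}(t_{j+1}-t)\in[0,T].$$

By (9), the two definitions of $x(t_{j+1})$ agree. Hence each $x_k$ is continuous on $[0,\infty)$.

For $t\in[t_j,t_{j+1})$ we have $s>0$. The living sites are therefore exactly $P_j(\mathbb Z)$, and the living neighbours of $P_j(k)$ are $P_j(k\pm1)$. Since $G(\theta^jr)=\theta^{j\beta}G(r)$,

$$
\dot x_{P_j(k)}=-\theta^{j\beta}\Delta G(u^j)_k=2G(x_{P_j(k)})-G(x_{P_j(k-1)})-G(x_{P_j(k+1)})
$$

in integrated form on $[t_j,t_{j+1}]$. All other sites stay at $0$ on this interval. The required local integrability follows from (8). Thus $x$ is a solution of (1).

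**Step 4: the bounds.** We have $x(0)=u^0(T)$, so $\|x(0)-1\|_\infty\le\varepsilon$ by (4).

Let $t\in[t_j,t_{j+1})$. Since $P_j(0)=0$, the $N$-th average over living sites equals

$$\frac{\theta^j}{2N+1}\sum_{|k|\le N}u^j_k(s)=\theta^j\left(1+\frac{S_{\{-N,\dots,N\}}(u^j(s))}{2N+1}\right).$$

It follows from (4) that

$$\langle x(t)\rangle_\sigma^-=\langle x(t)\rangle_\sigma^+=\theta^j\le\|x(t)\|_\infty\le2\theta^j.$$

Finally, $R$ is increasing, so $\theta^j\le R(t)\le\frac32\theta^j$. This proves the theorem. ∎

## References

Apart from [E], bibliographic details are given from memory. The references serve only for attribution.

- **[AC]** B. Andrews and J. Clutterbuck, *Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable*, J. Differential Equations 246 (2009).
- **[E]** C. Eichenberg, *Special solutions to a non-linear coarsening model with local interactions*, arXiv, March 2018.
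- **[GOS]** G. Giacomin, S. Olla and H. Spohn, *Equilibrium fluctuations for $\nabla\varphi$ interface model*, Ann. Probab. 29 (2001).
- **[HNV]** M. Helmers, B. Niethammer and J. J. L. Velázquez, *Mathematical analysis of a coarsening model with local interactions*, J. Nonlinear Sci. 26 (2016).
- **[K]** S. N. Kruzhkov, *Nonlinear parabolic equations with two independent variables*, Trudy Moskov. Mat. Obshch. 16 (1967).
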